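\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\Cs}{\mathcal{C}_\Sigma}
\newcommand{\Ds}{\mathcal{D}_\Sigma}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{On the Growth of Capacity with the Number of Users\\ in Constant Gaussian Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that the $K$ user Gaussian interference network with constant gains has $K/2$ degrees of freedom (DoF) for almost all gains, and that a fully connected network with $K\geq 3$ and rational gains has strictly fewer. Little is known about how many fewer. Apart from networks with a single DoF, the available outer bounds grow linearly with $K$. We determine exactly when the DoF of the symmetric network with cross gain $g\neq0$ remain bounded as $K$ grows: this happens if and only if $1/g$ is a positive integer. The same condition decides whether the sum-capacity at fixed power is $O(\log K)$. More generally, if each receiver has gain $a$ from the users before it, $b$ from the users after it, and $c$ from its own transmitter, then the DoF are bounded if and only if $c$ is a non-negative integer combination of $a$ and $b$. When $c=a+b$, the DoF never exceed $2$ and converge to $2$. For the symmetric network with $g=1/2$ and power $1\leq P\leq K$, we show that the sum-capacity is $\log(1+KP/2)$ to within an absolute constant number of bits. This gap is for all users together, and does not depend on $K$ or $P$.
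\end{abstract}

\section{Introduction}

Whether more users bring more capacity is among the first questions one can ask of an interference network. For fully connected networks, H{\o}st-Madsen and Nosratinia \cite{HMN} bounded the degrees of freedom (DoF) by $K/2$ and conjectured that the true value is $1$. Interference alignment showed that $K/2$ is achievable for time-varying gains \cite{CJ} and for almost all constant gains \cite{MGMK}. Constant networks nevertheless have a dense set of exceptions. Etkin and Ordentlich \cite{EO} proved that, for $K\geq3$, every fully connected network with rational gains has fewer than $K/2$ DoF.

Beyond this strict inequality, the exceptional networks are poorly understood. Wu et al.\ \cite{WSV} and Stotz and B\"olcskei \cite{SB} expressed the DoF through information dimension and entropy, sharpened the bounds for three users, and related the rational case to hard problems in additive combinatorics. Conditions for achieving $K/2$ are studied in \cite{Gul}. The $K$ user outer bound of \cite{EO} is an average of bounds for three user sub-networks. Since three users always have at least one DoF, no such average can fall below $K/3$. At the other extreme, certain degenerate networks, such as those with a rank one channel matrix, have a single DoF \cite{JV,Jose}. To our knowledge, these single DoF networks are the only fully connected families for which an outer bound of $o(K)$ DoF is available.

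The difficulty is already present in the symmetric network, with direct gains $1$ and cross gains $g$. Its generalized DoF were found by Jafar and Vishwanath \cite{JV}. Ordentlich et al.\ \cite{OEN} approximated its sum-capacity outside an outage set of gains, with a gap that grows with $K$, and Nam \cite{Nam} derived outer bounds that can be evaluated for large $K$. The network has one DoF if $g=1$ and $K/2$ DoF if $g$ is irrational \cite{EO,WSV}. For a value as simple as $g=1/2$, however, these results leave open whether the DoF grow linearly, grow slowly, or do not grow at all. The question of this work is the following: for which gains do the DoF grow without bound?

The main idea behind our outer bound is to divide the \emph{desired} signal among several observations. If the direct gain is a sum of cross gains, then the received signal is a sum of pieces, each of which contains one copy of the desired signal and a share of the interference, all with the same gain. Each piece looks like one step of successive decoding in a multiple access channel. When the pieces are chosen consistently across receivers, their entropies cancel in the sum over all users, and what remains does not grow with $K$ in the DoF sense. Comparing a sum with its separately observed parts is a device familiar from proofs of the Fisher information and entropy power inequalities \cite{Zamir,Rioul}. What is new here is its use across all receivers at once.

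We show that this is the only obstruction to growth for the symmetric network, and for a three parameter family that contains it. We then show that the bound is tight in the simplest non-degenerate case, where the direct gain is the sum of two cross gains. The matching scheme lets all users share one codebook. Each receiver decodes the unordered list of transmitted codewords, as in Polyanskiy's unsourced random access \cite{Polyanskiy}, and recognizes its own codeword as the one that appears twice. For $g=1/2$ this asymptotically doubles the rate of time division and achieves the sum-capacity to within a constant total gap.

\section{System Model, Definitions, and Notation}

\subsection{Gaussian Interference Network Model}
There are $K\geq2$ transmitter-receiver pairs. At time $t$, Receiver $k\in[K]\triangleq\{1,\ldots,K\}$ observes
\begin{equation}
Y_k(t)=\sum_{j=1}^K h_{kj}X_j(t)+Z_k(t).
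\end{equation}
The matrix ${\bf H}=[h_{kj}]$ is real, constant and known everywhere, and the noise is i.i.d.\ $\mathcal{N}(0,1)$. Transmitter $k$ encodes its own independent uniform message of rate $R_k$ into $X_k^n$, with $\E\|X_k^n\|^2\leq nP$. The sum-capacity $\Cs({\bf H},P)$ is the supremum of $R_1+\cdots+R_K$ over rates that can be decoded with vanishing error probability. The sum-DoF value is
\begin{equation}
\Ds({\bf H})=\limsup_{P\to\infty}\frac{\Cs({\bf H},P)}{\frac12\log P}.
\end{equation}
All of our lower bounds on $\Ds$ hold with $\liminf$ in place of $\limsup$.

Logarithms are to base 2, and $\ln$ is the natural logarithm. We write $H(\cdot)$ for entropy and $h(\cdot)$ for differential entropy. For $S\subseteq[K]$, let $X(S)=\sum_{j\in S}X_j^n$. In outer bound proofs the superscript $n$ is omitted, and $\epsilon_n\to0$ denotes the term from Fano's inequality.

\subsection{Ordered and Symmetric Networks}

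{\bf Ordered Network:} For non-zero real numbers $a,b,c$, the ordered network ${\bf H}_K(a,b,c)$ is
\begin{equation}
Y_k=a\sum_{j<k}X_j+cX_k+b\sum_{j>k}X_j+Z_k,\qquad k\in[K].
\end{equation}
Any subset of its users forms an ordered network with the same $a,b,c$. Since users can be silenced, $\Cs$ and $\Ds$ are non-decreasing in $K$.

\medskip\noindent
{\bf Symmetric Network:} The symmetric network with cross gain $g\neq0$ is ${\bf H}_K(g,g,1)$. We write $\lambda=1/g$.

\medskip\noindent
{\bf Decomposable Gain:} The gain $c$ is decomposable over $(a,b)$ if
\begin{equation}
c=pa+qb\quad\mbox{for some integers } p,q\geq0. \label{eq:dec}
\end{equation}
For the symmetric network, this says that $\lambda$ is a positive integer.

\section{Bounded and Unbounded DoF}

We begin with the outer bound, which holds for every $K$ and at every power.

\begin{theorem}\label{thm:outer}
Suppose that $c=pa+qb$ as in (\ref{eq:dec}), and let $\ell=p+q$. Then the ordered network ${\bf H}_K(a,b,c)$ satisfies
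\begin{equation}
\Cs\leq\frac{p^2}{2}\log\left(1+\frac{\ell a^2KP}{p}\right)+\frac{q^2}{2}\log\left(1+\frac{\ell b^2KP}{q}\right), \label{eq:outer}
\end{equation}
where a term with $p=0$ or $q=0$ is zero. In particular, $\Ds\leq p^2+q^2$ for all $K$.
\end{theorem}

The proof appears in Section \ref{sec:outer}. The following case contains the main idea, and is proved separately in Section \ref{sec:ex}.

\begin{example}\label{ex:half}
In the symmetric network with $g=1/2$, we have
\begin{equation}
Y_k=\tfrac12(X_1+\cdots+X_k)+\tfrac12(X_k+\cdots+X_K)+Z_k. \label{eq:half}
\end{equation}
The first sum is what remains at a multiple access receiver that has removed users $K,\ldots,k+1$. The second is what remains at a receiver that works in the opposite order. The whole network carries no more than these two receivers do. With $p=q=1$, Theorem \ref{thm:outer} gives
$$\Cs\leq\log(1+KP/2),\qquad \Ds\leq2,$$
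however many users there are.
\end{example}

{\it Remark: At finite power the bound is not confined to exactly decomposable gains. If $c=pa+qb+\eta$ with $p+q\geq1$, then (\ref{eq:outer}) holds with $\ell$ replaced by $2\ell$ and with the additional term $\frac K2\log(1+2\eta^2P)$. This term is less than $1.5$ bits when $\eta^2\leq1/(KP)$. The modification is explained at the end of Section \ref{sec:outer}.}

\medskip
The next theorem shows that decomposability is also necessary.

\begin{theorem}\label{thm:iff}
For non-zero $a,b,c$ and any fixed $P>0$, the following are equivalent.
\begin{enumerate}
\item The gain $c$ is decomposable over $(a,b)$.
\item $\Ds({\bf H}_K(a,b,c))$ is bounded as $K\to\infty$.
\item $\Cs({\bf H}_K(a,b,c),P)=O(\log K)$ as $K\to\infty$.
\end{enumerate}
If they fail, then $\Ds\geq\frac1{14}\log K$ for all $K$, and $\Cs/\log K\to\infty$.
\end{theorem}

The proof appears in Section \ref{sec:iff}. Every large network with finitely many gain values contains a large ordered network. Theorem \ref{thm:iff} therefore also determines the worst case over arbitrary arrangements of these values.

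\begin{corollary}
Fix $c\neq0$ and a finite set $\mathcal{A}$ of non-zero real numbers. Let $\mathcal{D}_{\min}(K)$ be the smallest sum-DoF value among all $K$ user networks with direct gains $c$ and cross gains in $\mathcal{A}$. If $c$ is decomposable over $(a,b)$ for some $a,b\in\mathcal{A}$, not necessarily distinct, then $\mathcal{D}_{\min}(K)$ is bounded. Otherwise $\mathcal{D}_{\min}(K)\to\infty$.
\end{corollary}
\proof The first claim follows from Theorem \ref{thm:outer}. For the second, color each pair $j<k$ by $(h_{kj},h_{jk})\in\mathcal{A}^2$. By Ramsey's theorem, for every $K_0$ and all sufficiently large $K$, some $K_0$ users have all their pairs of one color $(a,b)$. They form ${\bf H}_{K_0}(a,b,c)$, which has at least $\frac1{14}\log K_0$ DoF by Theorem \ref{thm:iff}.\QED

\section{Tightness of the Outer Bound}

If $c=a$ or $c=b$, Theorem \ref{thm:outer} gives one DoF, which a single user achieves. The first non-degenerate case is $c=a+b$. Here the bound turns out to be tight in the limit of many users, whether $a/b$ is rational or not.

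\begin{theorem}\label{thm:two}
If $a$, $b$ and $a+b$ are non-zero, then
\begin{equation}
2-\frac{11}{\log(K+1)}\ \leq\ \Ds({\bf H}_K(a,b,a+b))\ \leq\ 2.
\end{equation}
\end{theorem}

The scheme is easiest to see for $g=1/2$. Let each user choose one of about $K^2$ common codewords, so that it sends $2\log K$ bits. An unordered list of about $K$ such codewords has only about $K\log K$ bits of entropy. Every receiver can decode this list if the channel supports $K\log K$ bits per block. By (\ref{eq:half}), its own codeword appears in the list twice. Among the other users, the expected number of repetitions is bounded. Thus $2K\log K$ bits are delivered while each receiver decodes only $K\log K$ bits, up to terms of order $K$.

Because these lower order terms are so small, the same scheme gives much more than a DoF result.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\gamma$ such that the symmetric network with $g=1/2$ satisfies
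\begin{equation}
\log(1+KP/2)-\gamma\ \leq\ \Cs\ \leq\ \log(1+KP/2)
\end{equation}
for all $K\geq2$ and all $1\leq P\leq K$.
\end{theorem}

The two theorems are proved in Sections \ref{sec:two} and \ref{sec:gap}.

\medskip
{\it Remark: The constant $\gamma$ bounds the gap in the sum rate, so the gap per user is $O(1/K)$. For comparison, time division achieves $\frac12\log(1+KP)$. Independent Gaussian codebooks at full power, with interference treated as noise, achieve at most $\frac K2\log(1+\frac4{K-1})=O(1)$.}

\section{The Symmetric Network}

We now collect quantitative bounds for every cross gain. They show that the sign of the gain matters as much as its arithmetic nature.

\begin{theorem}\label{thm:sym}
Let $\Ds$ be the sum-DoF value of the $K$ user symmetric network with cross gain $1/\lambda$.
\begin{enumerate}
\item If $\lambda$ is a positive integer, then $\Ds\leq\lceil\lambda^2/2\rceil$ for all $K$, and
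$$\lim_{K\to\infty}\Ds\geq\max\left\{\lambda,\ \frac{\lambda^2}{8(1+\ln\lambda)}\right\}.$$
\item If $\lambda$ is a negative integer, then $\frac19\log K\leq\Ds\leq8|\lambda|^{3/2}\sqrt K$.
\item If $\lambda$ is not an integer, then $\Ds\geq K/(1+\log K)$.
\end{enumerate}
\end{theorem}

The proof appears in Section \ref{sec:sym}. Part 3 is an elementary lattice alignment bound, included to complete the comparison. For irrational $\lambda$ the exact value $K/2$ is known \cite{EO,WSV}.

\begin{example}
The gains $g=1/2$ and $g=-1/2$ have the same strength, and for two users they have the same capacity region. With many users, the DoF converge to $2$ for $g=1/2$, and grow without bound for $g=-1/2$. For $g=2/5$ they are at least $K/(1+\log K)$.
\end{example}

\section{Proofs}

\subsection{Outer Bound Proof of Example \ref{ex:half}}\label{sec:ex}
Write the noise in (\ref{eq:half}) as $Z'+Z''$, where $Z'$ and $Z''$ are independent with variance $1/2$ per component. Define
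$$A_k=\tfrac12(X_1+\cdots+X_k)+Z',\qquad B_k=\tfrac12(X_k+\cdots+X_K)+Z'',$$
with $A_0=Z'$ and $B_{K+1}=Z''$. Then $(X_k,A_k+B_k)$ has the same distribution as $(X_k,Y_k)$. Moreover, $A_k$ and $B_k$ are conditionally independent given $X_k$. Fano's inequality gives
\begin{eqnarray*}
n(R_k-\epsilon_n)&\leq&I(X_k;A_k,B_k)\ \leq\ I(X_k;A_k)+I(X_k;B_k)\\
&=&h(A_k)-h(A_{k-1})+h(B_k)-h(B_{k+1}).
\end{eqnarray*}
Summing over $k$ leaves
$$h(A_K)-h(Z')+h(B_1)-h(Z'')\leq n\log(1+KP/2),$$
because the inputs are independent and the Gaussian distribution maximizes entropy for a given variance.

\subsection{Proof of Theorem \ref{thm:outer}}\label{sec:outer}
Write the noise as $Z^{(1)}+\cdots+Z^{(\ell)}$, a sum of independent Gaussian vectors with variance $1/\ell$ per component. Fix a partition $S_1,\ldots,S_p$ of $[K]$ and a partition $T_1,\ldots,T_q$ of $[K]$. Empty parts are allowed, and a partition is omitted if $p=0$ or $q=0$. For Receiver $k$, define
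\begin{eqnarray*}
A_{k,i}&=&aX_k+aX(\{j\in S_i:j<k\})+Z^{(i)},\qquad i\in[p],\\
B_{k,i}&=&bX_k+bX(\{j\in T_i:j>k\})+Z^{(p+i)},\qquad i\in[q].
\end{eqnarray*}
If $p,q\geq1$, these $\ell$ observations add up to $Y_k$, since $c=pa+qb$. If $p=0$ or $q=0$, then $Y_k$ is their sum plus interference that is independent of $X_k$ and of all the observations. In either case $Y_k$ is a degraded version of the observations.

Apart from $X_k$, the observations involve disjoint sets of inputs and noise terms. They are therefore conditionally independent given $X_k$, and
\begin{equation}
n(R_k-\epsilon_n)\leq\sum_{i=1}^pI(X_k;A_{k,i})+\sum_{i=1}^qI(X_k;B_{k,i}). \label{eq:split}
\end{equation}

Suppose $p\geq1$ and fix $i\in[p]$. By independence of the inputs,
$$I(X_k;A_{k,i})=h(A_{k,i})-h\big(aX(\{j\in S_i:j<k\})+Z^{(i)}\big).$$
The sum over those $k$ that belong to $S_i$ telescopes:
\begin{equation}
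\sum_{k\in S_i}I(X_k;A_{k,i})=h\big(aX(S_i)+Z^{(i)}\big)-h(Z^{(i)})\leq\frac n2\log\big(1+\ell a^2|S_i|P\big). \label{eq:tel}
\end{equation}

To account for the other receivers, choose the partition at random by placing each user independently in a uniformly chosen part. The number $I(X_k;A_{k,i})$, evaluated for a given partition, depends only on the placement of the users $j<k$. It is thus independent of the event $\{k\in S_i\}$, which has probability $1/p$. Taking expectations over the partition, we obtain
$$\E\sum_{k=1}^KI(X_k;A_{k,i})=p\,\E\sum_{k\in S_i}I(X_k;A_{k,i})\leq\frac{np}{2}\log\left(1+\frac{\ell a^2KP}{p}\right),$$
by (\ref{eq:tel}), Jensen's inequality and $\E|S_i|=K/p$. There are $p$ values of $i$, which gives the first term of (\ref{eq:outer}). The same argument with the order of the users reversed applies to $B_{k,i}$ and gives the second term. Summing (\ref{eq:split}) over $k$, averaging over the partitions, dividing by $n$ and letting $n\to\infty$ proves the theorem.

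For the remark after Example \ref{ex:half}, give each $Z^{(i)}$ variance $1/(2\ell)$, and add the observation $\eta X_k+Z^{(0)}$, where $Z^{(0)}$ has variance $1/2$. This adds at most $\frac n2\log(1+2\eta^2P)$ to the right side of (\ref{eq:split}).\QED

\subsection{An Inner Bound from Discrete Inputs}
We use the standard fact that, for independent inputs on $n$ channel uses that satisfy the power constraint, the rates $\frac1nI(X_k^n;Y_k^n)$ are simultaneously achievable by random coding and single user decoding.

The following lemma turns entropies of discrete variables into DoF. Its scalar version is due to Stotz and B\"olcskei \cite[Proposition 1]{SB}, building on \cite{WSV}. We need vector inputs and a $\liminf$, so we give a direct proof by random projection.

\begin{lemma}\label{lem:inner}
Let $U_1,\ldots,U_K$ be independent random vectors in $\mathbb{R}^N$, each with finitely many values, and let $V_k=\sum_jh_{kj}U_j$. If $\Lambda>0$ and $H(V_k)\leq\Lambda$ for all $k$, then
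$$\liminf_{P\to\infty}\frac{\Cs({\bf H},P)}{\frac12\log P}\geq\frac1\Lambda\sum_{k=1}^KI(U_k;V_k).$$
\end{lemma}
\proof Fix $\epsilon>0$. Let $U_j^L,V_k^L\in\mathbb{R}^{NL}$ consist of $L$ i.i.d.\ copies, and put $M=2^{L(\Lambda+2\epsilon)}$. For $\xi\in[-1,1]^{NL}$, use the scalar inputs $X_j=M\langle\xi,U_j^L\rangle$, so that
$$Y_k=M\langle\xi,V_k^L\rangle+Z_k.$$
If $u>0$ bounds all coordinates of all $U_j$ in absolute value, these inputs have power at most $P_L=(MNLu)^2$.

There is a set $\mathcal{T}_k$ of at most $2^{L(\Lambda+\epsilon)}$ possible values that contains $V_k^L$ with probability tending to one. Let Receiver $k$ look for a unique $v\in\mathcal{T}_k$ with $|Y_k-M\langle\xi,v\rangle|\leq L$. Two distinct possible values $v,v'$ of $V_k^L$ differ in some coordinate by at least a constant $\rho>0$ that does not depend on $L$. For uniformly random $\xi$, therefore,
$$\Pr\big(M|\langle\xi,v-v'\rangle|\leq2L\big)\leq\frac{2L}{M\rho}.$$
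The error probability, averaged over $\xi$, is at most
$$\Pr(V_k^L\notin\mathcal{T}_k)+\Pr(|Z_k|>L)+\frac{2L}{\rho}2^{-L\epsilon},$$
which tends to zero. Hence we can fix $\xi=\xi_L$ so that all $K$ error probabilities tend to zero. Fano's inequality gives $H(V_k^L|Y_k)=o(L)$, and so
$$I(X_k;Y_k)=I(U_k^L;Y_k)\geq I(U_k^L;V_k^L)-H(V_k^L|Y_k)=L\,I(U_k;V_k)-o(L).$$
Finally, $\frac12\log P_L=L(\Lambda+2\epsilon)+O(\log L)$, and $\Cs$ is non-decreasing in $P$. Letting $L\to\infty$ and then $\epsilon\to0$ proves the lemma.\QED

\medskip
We also use the fact that a non-negative integer random variable with mean at most $\mu$ has entropy at most that of the geometric distribution with mean $\mu$. In nats, this is
\begin{equation}
G(\mu)=\ln(1+\mu)+\mu\ln(1+1/\mu). \label{eq:geo}
\end{equation}
For $\mu=1$ it equals 2 bits.

\subsection{Proof of Theorem \ref{thm:iff}}\label{sec:iff}
Theorem \ref{thm:outer} shows that statement 1 implies statements 2 and 3. Suppose now that $c$ is not decomposable. Apply Lemma \ref{lem:inner} with i.i.d.\ Bernoulli$(1/K)$ scalars $U_j$. Then
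$$V_k=cU_k+aN_1+bN_2,\qquad N_1=\sum_{j<k}U_j,\quad N_2=\sum_{j>k}U_j.$$
Both counts have mean at most $1$, so $H(V_k)\leq5$. If $a=b$, only $N_1+N_2$ matters and $H(V_k)\leq3$.

Because $c$ is not decomposable, the event $V_k=c$ implies $U_k=1$. This event has probability at least $\frac1K(1-\frac1K)^{K-1}\geq\frac1{eK}$. Mutual information is the average divergence of the posterior from the prior. Keeping only the contribution of $V_k=c$, we find
$$I(U_k;V_k)\geq\frac{\log K}{eK}.$$
Therefore
\begin{equation}
\Ds\geq\frac{\log K}{5e}\geq\frac{\log K}{14},\qquad\mbox{and}\qquad\Ds\geq\frac{\log K}{3e}\geq\frac{\log K}{9}\ \mbox{ if }a=b. \label{eq:logK}
\end{equation}

For fixed $P$, take any $K_0$ and form $t=\lfloor K/K_0\rfloor$ disjoint groups of $K_0$ users. Let each group use a fraction $1/t$ of the time with power $tP$. This gives
$$\Cs({\bf H}_K,P)\geq\Cs({\bf H}_{K_0},tP).$$
Since (\ref{eq:logK}) holds with a $\liminf$ over the power, it follows that
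$$\liminf_{K\to\infty}\frac{\Cs({\bf H}_K,P)}{\frac12\log K}\geq\frac{\log K_0}{14}.$$
As $K_0$ is arbitrary, $\Cs/\log K\to\infty$. Thus statements 2 and 3 both fail.\QED

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}
The outer bound is Theorem \ref{thm:outer} with $p=q=1$. For the inner bound, put $m=K+1\geq3$ and $N=m^2$. Let $J_1,\ldots,J_K$ be i.i.d.\ uniform on $[N]$, and let $U_j$ be the standard basis vector of $\mathbb{R}^N$ with index $J_j$. Then
$$V_k=a\sum_{j\leq k}U_j+b\sum_{j\geq k}U_j.$$
This vector is determined by two multisets of indices with total size $m$, that is, by one multiset of size $m$ from $2N$ symbols. Hence
\begin{equation}
H(V_k)\leq\log\binom{2N+m-1}{m}\leq m\log\big(e(2m+1)\big)\leq m(\log m+3). \label{eq:listentropy}
\end{equation}

Let $\mathcal{L}_k$ be the set of coordinates at which $V_k$ equals $a+b$. It contains $J_k$ unless another user chooses the same index, which has probability at most $(K-1)/N\leq1/m$. Since $a+b\notin\{0,a,b\}$, every other member of $\mathcal{L}_k$ is chosen by at least two other users. Thus $|\mathcal{L}_k|\leq1+Q$, where $Q$ counts the pairs of other users with equal indices, and $\E Q=\binom{K-1}{2}/N\leq1/2$.

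Conditioning on whether $J_k\in\mathcal{L}_k$, and using Jensen's inequality, we obtain
\begin{equation}
H(J_k|V_k)\leq1+\frac{\log N}{m}+\log(1+\E Q)\leq1+1.07+\log\tfrac32<3. \label{eq:list}
\end{equation}
So $I(U_k;V_k)\geq2\log m-3$. Lemma \ref{lem:inner} and (\ref{eq:listentropy}) now give
$$\Ds\geq\frac{K(2\log m-3)}{m(\log m+3)}=\left(1-\frac1m\right)\left(2-\frac9{\log m+3}\right)\geq2-\frac{11}{\log m},$$
as claimed.\QED

\subsection{Proof of Theorem \ref{thm:gap}}\label{sec:gap}
The outer bound was proved in Section \ref{sec:ex}. For the inner bound we may assume that $K$ exceeds a sufficiently large absolute constant. For smaller $K$ the outer bound is itself bounded, because $P\leq K$, and it can be absorbed into $\gamma$. All $O(\cdot)$ terms below have absolute constants.

Keep $m,N,J_j,U_j$ as in Section \ref{sec:two}, and set
$$L=\ln\frac{Pm}{128},\qquad n=\left\lceil\frac{2m(\ln m+3)}{L}\right\rceil.$$
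Since $1\leq P\leq m$, we have $0<L\leq2\ln m$ and hence $n\geq m$. Let ${\bf B}$ be an $n\times N$ matrix, whose columns form the common codebook. User $j$ sends $X_j^n={\bf B}U_j$. Receiver $k$ observes
$$Y_k^n=\tfrac12{\bf B}w+Z_k^n,\qquad w=U_k+\sum_{j=1}^KU_j.$$
The vector $w$ lies in the set $\mathcal{W}$ of non-negative integer vectors with coordinate sum $m$. The receiver forms the minimum distance estimate $\hat w\in\mathcal{W}$. The distribution of $w$ does not depend on $k$, so all receivers have the same error probability.

We bound this probability by a random coding union bound, as in \cite{Polyanskiy}. Let ${\bf B}$ have i.i.d.\ $\mathcal{N}(0,P/2)$ entries. If $w'\in\mathcal{W}$ and $w'\neq w$, then $\|w-w'\|_1=2t$ for an integer $1\leq t\leq m$, and $\|w-w'\|_2^2\geq2t$. The probability that $w'$ is at least as close to the observation as $w$ is at most
\begin{equation}
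\E\exp\left(-\frac{\|{\bf B}(w-w')\|^2}{32}\right)=\left(1+\frac{P\|w-w'\|_2^2}{32}\right)^{-n/2}\leq\left(1+\frac{Pt}{16}\right)^{-n/2}. \label{eq:pair}
\end{equation}

First consider $t\geq m/8$. The right side of (\ref{eq:pair}) is at most $e^{-nL/2}\leq e^{-m(\ln m+3)}$, whereas
$$|\mathcal{W}|=\binom{N+m-1}{m}\leq\big(e(m+1)\big)^m\leq e^{m(\ln m+2)}.$$
These competitors contribute at most $e^{-m}$ in total.

Next consider $t<m/8$. A competitor is obtained by removing $t$ of the $m$ indices and inserting $t$ others, so there are at most $m^tN^t=m^{3t}$ of them. Since $n\geq m$ and $P\geq1$, they contribute at most $e^{-\phi(t)}$, where
$$\phi(t)=\frac m2\ln\left(1+\frac t{16}\right)-3t\ln m.$$
This function is concave in $t$, and
$$\phi(1)=\frac m2\ln\frac{17}{16}-3\ln m,\qquad\phi(m/8)\geq\frac m8\ln m-\frac m2\ln128.$$
For large $m$ both values are at least $2\ln m$, so $\phi\geq2\ln m$ on $[1,m/8]$. Altogether, the average error probability is at most $e^{-m}+\frac1{8m}\leq\frac1{4m}$.

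By Markov's inequality, the error probability of ${\bf B}$ exceeds $1/m$ with probability at most $1/4$. Its average column energy exceeds $nP$ with probability at most $1/2$. Fix a matrix ${\bf B}$ for which neither happens. Conditioning on whether $\hat w=w$, and using (\ref{eq:list}) with $V_k=w/2$, we get
$$H(J_k|Y_k^n)\leq1+\frac{\log N}{m}+H(J_k|w)\leq5.$$
Therefore $I(X_k^n;Y_k^n)=I(J_k;Y_k^n)\geq2\log m-5$, and
$$\Cs\geq\frac{K(2\log m-5)}{n}=\frac{L}{\ln2}\left(1-O\left(\frac1{\ln m}\right)\right).$$
Because $L\leq2\ln m$, the right side equals $L/\ln2-O(1)$, which is at least $\log(1+KP/2)-O(1)$.\QED

\subsection{Proof of Theorem \ref{thm:sym}}\label{sec:sym}
Multiplying the outputs by $\lambda$, we may take the direct gains to be $\lambda$, the cross gains to be $1$, and the noise variance to be $\lambda^2$.

\paragraph{Part 1.}
The outer bound is Theorem \ref{thm:outer} with $p=\lceil\lambda/2\rceil$ and $q=\lfloor\lambda/2\rfloor$. The limit exists by monotonicity. The inner bound is trivial for $\lambda=1$, so let $\lambda\geq2$. We use nats in this part.

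Fix $\mu>0$ and, for $K>\mu$, let the $U_j$ be i.i.d.\ Bernoulli$(\mu/K)$. Then $V_k=\lambda U_k+S$, where $S$ is binomial with mean less than $\mu$. By (\ref{eq:geo}), $H(V_k)\leq G(\mu)+o(1)$ as $K\to\infty$. Also
$$I(U_k;V_k)\geq\frac\mu K\,D(P_{\lambda+S}\|P_{V_k}).$$
Both $S$ and $V_k$ converge in distribution to a Poisson variable $\Pi$ of mean $\mu$. By lower semicontinuity of divergence,
$$\liminf_{K\to\infty}K\,I(U_k;V_k)\geq\mu D(P_{\lambda+\Pi}\|P_\Pi)=\mu\,\E\ln\frac{(\Pi+1)\cdots(\Pi+\lambda)}{\mu^\lambda}\geq\mu\ln\frac{\lambda!}{\mu^\lambda}.$$
Lemma \ref{lem:inner} gives
$$\lim_{K\to\infty}\Ds\geq\frac{\mu\ln(\lambda!/\mu^\lambda)}{G(\mu)}\qquad\mbox{for every }\mu>0.$$
As $\mu\to0$, the right side tends to $\lambda$. For $\mu=\lambda/e^2$, the inequality $\lambda!\geq(\lambda/e)^\lambda$ makes the numerator at least $\lambda^2/e^2\geq\lambda^2/8$, and $G(\mu)\leq1+\ln(1+\mu)\leq1+\ln\lambda$.

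\paragraph{Part 2.}
The inner bound is (\ref{eq:logK}). For the outer bound, put $s=-\lambda$. If $K\leq s+1$, the trivial bound $\Ds\leq K$ suffices. Otherwise let
$$u=\left\lfloor\frac{K-1}{s+1}\right\rfloor\geq\frac K{6s},\qquad v=\lceil\sqrt u\,\rceil\leq u.$$
Let $Z$ and $Z'$ be independent Gaussian vectors with variance $s$ per component. Define
$$F(S)=h(X(S)+Z)-h(Z),\qquad 0\leq F(S)\leq F^*\triangleq\frac n2\log(1+KP/s),$$
and let $f(t)$ be the average of $F(S)$ over all sets of size $t$. The increment $f(t+1)-f(t)$ is the average of $I(X_k;X_k+X(S)+Z)$ over $|S|=t$ and $k\notin S$. Adding an independent input cannot increase this mutual information, so the increments are non-increasing. Since $f(0)=0$,
\begin{equation}
f(t+1)-f(t)\leq\frac{F^*}{t+1}. \label{eq:inc}
\end{equation}

For a user $k$, choose disjoint sets $S_1,\ldots,S_s,T\subseteq[K]\setminus\{k\}$ with $|S_i|=u$ and $|T|=v$. Splitting the noise into $s$ parts, as in (\ref{eq:split}), gives
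\begin{equation}
n(R_k-\epsilon_n)\leq\sum_{i=1}^sI\big(X_k;X(S_i)+Z-X_k\big). \label{eq:negsplit}
\end{equation}
We remove the minus sign by the entropy form of Ruzsa's triangle inequality \cite{Ruzsa,KM}. Put $A=X(S_i)+Z$ and $B=X(T)+Z'$. These are independent of each other and of $X_k$. Since $A-X_k=(A+B)-(X_k+B)$,
\begin{eqnarray*}
I(X_k;A-X_k)&\leq&I(X_k;A+B,X_k+B)\\
&\leq&h(A+B)+h(X_k+B)-h(A)-h(B)\\
&\leq&F(S_i\cup T)-F(S_i)+F(T\cup\{k\})-F(T)+\frac n2.
\end{eqnarray*}
The last step uses $h(W+Z+Z')-h(W+Z)\leq I(Z';Z+Z')=n/2$ for $W$ independent of $(Z,Z')$.

Now average (\ref{eq:negsplit}) over a uniformly random choice of $k,S_1,\ldots,S_s,T$. By (\ref{eq:inc}),
$$n\left(\frac1K\sum_kR_k-\epsilon_n\right)\leq s\left(\frac vu+\frac1v\right)F^*+\frac{sn}2\leq\frac{3sF^*}{\sqrt u}+\frac{sn}2.$$
Hence $\Ds\leq3sK/\sqrt u\leq8s^{3/2}\sqrt K$.

\paragraph{Part 3.}
Let the $U_j$ be i.i.d.\ Bernoulli$(1/2)$. Then $V_k$ is an integer if and only if $U_k=0$, so $I(U_k;V_k)=1$. Since $V_k$ takes at most $2K$ values, Lemma \ref{lem:inner} applies with $\Lambda=1+\log K$.\QED

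\section{Discussions}
For symmetric and ordered Gaussian interference networks, the DoF stay bounded as users are added exactly when the direct gain is a sum of cross gains. In that case the network is bounded by a fixed number of multiple access channels. When the direct gain is the sum of two cross gains, one from each side, two such channels suffice and a common codebook asymptotically attains their total DoF.

Some finer questions are not settled here. For $g=1/\lambda$ with an integer $\lambda\geq3$, we determine the limiting DoF only to within a factor $O(\log\lambda)$. For negative integers $\lambda$, the order of growth is only known to lie between $\log K$ and $\sqrt K$. The exact DoF at $g=1/2$ for a given finite $K\geq3$ also remain open.

\end{document}
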